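\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{Universal Theories of Free and Free Solvable Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\proof}{\paragraph{Proof.}}
\newcommand{\proofof}[1]{\medskip\noindent\emph{\textbf{\underline{Proof of #1}}}\par\smallskip}
\newcommand{\qed}{\hfill $\blacksquare$\medskip}

\begin{document}

\maketitle

\begin{abstract}
We study the decision problem for universal sentences without constants in free algebras of varieties of Lie algebras. We prove that the universal theory is undecidable for:
\begin{enumerate}
\item every non-abelian free Lie algebra, and every free solvable Lie algebra of derived length at least $3$, over an arbitrary field;
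\item the free algebras of rank at least $2$ in every solvable variety over a finite field that contains all centre-by-metabelian algebras.
\end{enumerate}
We also determine exactly which free polynilpotent Lie algebras of finite rank over a finite field, and which free solvable pro-$p$ groups of finite rank, have a decidable universal theory.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

The subject of this paper is the following question. Is there an algorithm that recognises the universal sentences, without constants, that are true in a free or a free solvable Lie algebra?

For groups the answers are known. The universal theory is decidable for free groups (Makanin \cite{Mak}) and for free metabelian groups (Chapuis \cite{Ch1}). It is undecidable for free solvable groups of derived length at least $4$ (Romanovskii \cite{Rom}). Undecidability in length $3$ follows from \cite{Ch3} and the recent solution of Hilbert's tenth problem over $\Q$ \cite{OAI}.

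For Lie algebras, Daniyarova, Kazachkov and Remeslennikov \cite{DKR} proved decidability for free metabelian algebras of finite rank over a finite field. Kharlampovich and Myasnikov proved that non-abelian free Lie algebras have undecidable elementary theory \cite{KM1} and that, in rank at least $3$, solvability of equations \emph{with constants} is undecidable \cite{KM2}. This does not settle our question, since constants can change the answer: they do so for free metabelian groups \cite{Rmk,Ch1}. To our knowledge the question was open both for free Lie algebras and for free solvable Lie algebras of length at least $3$.

Section \ref{sec:2} collects the facts that we quote. It also sets up an undecidable problem about congruences between rational functions.

Section \ref{sec:3} is the technical core. There we translate these congruences into Lie equations. As in \cite{KM2}, polynomials in $\mathrm{ad}\,u$ are multiplied by taking brackets modulo the image of $\mathrm{ad}\,u$. Without constants, however, one cannot name the free generators. We therefore need a translation that remains correct when they are replaced by almost arbitrary elements.

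The main results are stated and proved in Section \ref{sec:4} (Theorems \ref{thm:free}--\ref{thm:poly}). For ranks at least $2$ they are as follows:
\begin{itemize}
\item over every field, free Lie algebras and free solvable Lie algebras of length at least $3$ have undecidable universal theory;
\item over a finite field, one central layer above the free metabelian algebra already forces undecidability, whatever further solvable layers are added; in characteristic zero two central layers suffice;
\item a free polynilpotent Lie algebra of finite rank over a finite field has decidable universal theory if and only if it is nilpotent or abelian-by-nilpotent.
\end{itemize}

In Section \ref{sec:5} we carry the method over to groups and obtain:
\begin{itemize}
\item a free solvable pro-$p$ group of finite rank at least $2$ has decidable universal theory if and only if its derived length is at most $2$;
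\item a proof of undecidability for abstract free solvable groups of length $3$ that does not depend on Hilbert's tenth problem over $\Q$.
\end{itemize}

\section{Elements of Lie Algebras and of Congruence Systems}\label{sec:2}

\subsection{General Facts}

We work in the language $\{0,+,-,[\ ,\ ]\}$. The undecidability proofs use no scalars from the ground field $k$. A \emph{quasi-identity} is a universal sentence stating that finitely many equations imply one more equation.

Throughout, $F$ is a free Lie algebra over $k$ with a basis $\{a_i\}$ of cardinality at least $2$, finite or infinite. The derived series of an algebra $B$ is written $B',B'',\dots,B^{(i)},\dots$, and its lower central series is written $\gamma_i(B)$. We put
$$
Z_1=[F'',F],\qquad Z_2=[[F'',F],F].
$$
By the Jacobi identity,
\begin{equation}\label{eq:incl}
F'''\subseteq\gamma_3(F')\subseteq Z_2\subseteq Z_1\subseteq F''.
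\end{equation}
For $f\in k[t]$ we abbreviate $f(\mathrm{ad}\,u)(z)$ to $f(u)\cdot z$. We use the following published results.

\begin{description}
\item[(A)] (Shirshov, Witt; see \cite{Bah}.) Every subalgebra of $F$ is free. Any two linearly independent elements of $F$ form a free basis of the subalgebra that they generate.

\item[(B)] (Shmel'kin \cite{Shm}; see also \cite{Bah}.) Let $N$ be an ideal of $F$ and let $\bar F=F/N$. Let $U$ be the enveloping algebra of $\bar F$, and let $T$ be the free left $U$-module with basis $\{\tau_i\}$. The map $a_i\mapsto(\tau_i,\bar a_i)$ induces an isomorphism of $F/[N,N]$ onto the subalgebra
$$
\Big\{\big(\textstyle\sum f_i\tau_i,\,h\big)\ \Big|\ \sum f_i\bar a_i=h \hbox{ in } U\Big\}
$$
of $T\rtimes\bar F$. In particular, $N/[N,N]$ is a submodule of $T$.

\item[(C)] Solvability of polynomial equations in $\Z$ is undecidable (Matiyasevich \cite{Mat}). If $k$ has positive characteristic, then the existential theory of $k(t)$ in the language of rings with a constant for $t$ is undecidable. For finite $k$ this is due to Pheidas \cite{Ph} and Videla \cite{Vid}, and for arbitrary $k$ it is proved in \cite{Ex}.
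\end{description}

The preprint \cite{Ex} is needed only when $k$ is an infinite field of positive characteristic.

\subsection{Congruence Systems}\label{sec:22}

Let $C$ be a field. Put $\omega=t_1+t_2$, and let $\mathcal O$ be the localisation of $C[t_1,t_2]$ at the prime ideal $(\omega)$. Non-zero polynomials in $t_1$ alone, or in $t_2$ alone, are units of $\mathcal O$. For $f\in C(t)$ put $f^*(t)=f(-t)$ and $Df=df/dt$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
f(t_2)\equiv f^*(t_1)-\omega\,(Df^*)(t_1)\pmod{\omega^2}.
\end{equation}

\begin{defn}
A \emph{form} in the unknowns $f_0,\dots,f_m$ is an expression
$$
H=\sum_{\nu,\mu=0}^m h_{\nu\mu}(t_1,t_2)\,f_\nu(t_1)f_\mu(t_2),\qquad h_{\nu\mu}\in\Z[t_1,t_2].
$$
A \emph{congruence system of order} $e\in\{1,2\}$ is a finite set $S$ of forms, together with the number $e$. A \emph{solution} of $S$ in a subring $A\subseteq C(t)$ is a tuple $f_0=1,f_1,\dots,f_m\in A$ such that $H\in\omega^e\mathcal O$ for all $H\in S$.
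\end{defn}

\begin{lem}\label{lem:forms}
Let $E$ be a finite system of polynomial equations with coefficients in $\Z[t]$. One can effectively construct a congruence system $S$ of order $1$ with the following property. For every field $C$ and every subring $A\subseteq C(t)$ that contains $1,t$ and is stable under $*$ and $D$, the system $E$ is solvable in $A$ if and only if $S$ is. If $E$ may also involve derivatives of the unknowns, the same holds with $S$ of order $2$.
\end{lem}

\proof After introducing new unknowns we may assume that each equation of $E$ has one of the shapes
$$
\sum_\nu h_\nu(t)f_\nu=0,\qquad f_\alpha f_\beta=f_\gamma,\qquad Df_\alpha=f_\beta,
$$
where $f_0=1$. For each unknown $f_\beta$ we add an unknown $\tilde f_\beta$ and the form
$$
f_0(t_1)\tilde f_\beta(t_2)-f_\beta(t_1)f_0(t_2).
$$
By (\ref{eq:taylor}), this form vanishes modulo $\omega$ exactly when $\tilde f_\beta=f_\beta^*$. Equations of the first two shapes are then equivalent to the vanishing modulo $\omega$ of the forms
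$$
\sum_\nu h_\nu(t_1)f_\nu(t_1)f_0(t_2),\qquad f_\alpha(t_1)\tilde f_\beta(t_2)-f_\gamma(t_1)f_0(t_2).
$$
This proves the first claim. If derivatives occur, we multiply all the forms above by $\omega$. For each equation $Df_\alpha=f_\beta$ we then add the form
$$
f_0(t_1)\tilde f_\alpha(t_2)-f_\alpha(t_1)f_0(t_2)+\omega f_\beta(t_1)f_0(t_2).
$$
By (\ref{eq:taylor}) it is congruent to $\omega\,(f_\beta-Df_\alpha)(t_1)$ modulo $\omega^2$. \qed

We need undecidable systems which have a solution with controlled denominators as soon as they have a rational one. Denote by $k[t]_{(t)}$ the ring of rational functions without a pole at $0$.

\begin{lem}\label{lem:undec}
Let $e=2$ if $\mathrm{char}\,k=0$, and let $e=1$ otherwise. There exist a recursive sequence $S_1,S_2,\dots$ of congruence systems of order $e$ and a non-recursive set $\Omega\subseteq\mathbb N$ such that:
\begin{enumerate}
\item if $n\in\Omega$, then $S_n$ has a solution in $k[t]_{(t)}$, and even in $k[t]$ when $k$ is finite or of characteristic zero;
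\item if $S_n$ has a solution in $C(t)$ for a purely transcendental extension $C$ of $k$, then $n\in\Omega$.
\end{enumerate}
\end{lem}

\proof By Lemma \ref{lem:forms} it is enough to find systems of equations $E_n$ with these two properties, where derivatives are allowed in characteristic zero.

\emph{Characteristic zero.} We combine two familiar devices: the Pell equation over a polynomial ring \cite{Den}, and the integrality of the residues of a logarithmic derivative (compare \cite{DL}). Consider the equations
\begin{equation}\label{eq:pell}
Dm=0,\quad x^2-(t^2-1)y^2=1,\quad Dx=my,\quad (t^2-1)Dy+ty=mx.
\end{equation}
Put $\delta=\sqrt{t^2-1}$, $\sigma=t+\delta$ and $\alpha=x+y\delta$. Then $C(t,\delta)=C(\sigma)$ and $D\sigma=\sigma/\delta$. The last two equations of (\ref{eq:pell}) together say that $D\alpha=m\alpha/\delta$.

For $m\in\Z$, the choice $\alpha=\sigma^m$ gives a solution with $x,y\in\Z[t]$. Conversely, for any solution in $C(t)$ we have $m\in C$, $\alpha\ne0$ and $d\alpha/\alpha=m\,d\sigma/\sigma$. Taking residues at $\sigma=0$ gives $m\in\Z$.

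Now enumerate the polynomials $P_n$ over $\Z$, and let $\Omega$ be the set of those $n$ for which $P_n$ has an integer zero. Let $E_n$ consist of the equation $P_n(m_1,m_2,\dots)=0$ and of a copy of (\ref{eq:pell}) for each $m_j$. Both properties follow.

\emph{Characteristic $p>0$.} Enumerate the finite systems $P_n$ of polynomial equations over $\Z[t]$, and let $\Omega$ be the set of those $n$ for which $P_n$ is solvable in $k(t)$. Over a field, every existential sentence is effectively equivalent to the solvability of such a system. Hence $\Omega$ is not recursive, by (C).

We use a polynomial that has roots locally but not globally, like the classical $(w^2-13)(w^2-17)(w^2-221)$ over $\Z$. Put
$$
\Psi(w)=\prod_{(\alpha,\beta)\in\Fp^2\smallsetminus\{0\}}\big(w^p-w-\alpha t-\beta t^{p+1}\big).
$$
It has no root in $k(t)$, because a pole of $w^p-w$ has order divisible by $p$.

Let $\pi\in k[t]$ be irreducible, and suppose that the class of $t$ modulo $\pi$ generates a finite field $\kappa$ over $\Fp$. This holds for $\pi=t$, and for every $\pi$ if $k$ is finite. The linear map $(\alpha,\beta)\mapsto\mathrm{Tr}_{\kappa/\Fp}(\alpha t+\beta t^{p+1})$ has a non-zero kernel. Hence one factor of $\Psi$ has a root modulo $\pi$. This root is simple, so it lifts modulo every power of $\pi$.

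To obtain $E_n$, write each unknown of $P_n$ as $g_\nu/y$, clear denominators, and add the equation $yz=\Psi(w)$.

Suppose that $n\in\Omega$. Choose $g_\nu,y\in k[t]$ with $y\neq0$ such that the $g_\nu/y$ solve $P_n$. By the Chinese remainder theorem there is $w\in k[t]$ such that $z=\Psi(w)/y$ has no pole at any $\pi$ of the above kind. This proves the first property.

Conversely, a solution of $E_n$ in $C(t)$ specialises to a solution in $k(t)$, since $C(t)$ is purely transcendental over the infinite field $k(t)$. For the latter solution $\Psi(w)\ne0$. Hence $y\ne0$ and $n\in\Omega$. \qed

\section{Congruence Systems as Lie Equations}\label{sec:3}

Let $H$ be a form. Denote by $\widehat H$ the Lie polynomial in $u,z_0,\dots,z_m$ obtained from $H$ by the additive substitution
$$
t_1^it_2^jf_\nu(t_1)f_\mu(t_2)\ \longmapsto\ [u^i\cdot z_\nu,\ u^j\cdot z_\mu].
$$
To a congruence system $S$ of order $e$ we assign the system of Lie equations
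$$
\Sigma_S(u,z_0):\qquad \widehat H=u^e\cdot w_H,\quad \widehat{t_1H}=u^e\cdot \tilde w_H\qquad(H\in S).
$$
We treat $u$ and $z_0$ as parameters. The system is \emph{solvable in a subset} $X$ if the unknowns $z_1,\dots,z_m,w_H,\tilde w_H$ can be chosen in $X$.

\begin{lem}\label{lem:complete}
Let $(f_0,\dots,f_m)$ be a solution of $S$ in $k(t)$, and let $g\in k[t]$ be a common denominator of the $f_\nu$. Let $u,b$ be elements of any Lie algebra over $k$. Then $\Sigma_S(u,\,g(u)\cdot b)$ is solvable in the subalgebra generated by the elements $u^i\cdot b$, $i\ge0$.
\end{lem}

\proof Define a linear map $\Theta$ from $k[t_1,t_2]$ to this subalgebra by $\Theta(t_1^it_2^j)=[u^i\cdot b,\,u^j\cdot b]$. The Jacobi identity gives $\Theta(\omega P)=[u,\Theta(P)]$ for every polynomial $P$.

Put $z_\nu=(gf_\nu)(u)\cdot b$. The value of a form $H\in S$ on the polynomials $gf_\nu$ lies in $k[t_1,t_2]\cap\omega^e\mathcal O$. It therefore equals $\omega^eP$ for some polynomial $P$. Hence
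$$
\widehat H=\Theta(\omega^eP)=u^e\cdot\Theta(P),\qquad \widehat{t_1H}=u^e\cdot\Theta(t_1P). \eqno\blacksquare
$$

For the converse we use triangular $3\times3$ matrices, of the kind applied by C.~K.~Gupta \cite{Gup} to centre-by-metabelian groups. Take independent variables $\xi_i,\pi_i$, one pair for each basis element $a_i$, and put $C=k(\xi_i,\pi_i)$. Define a homomorphism $\rho$ from $F$ to the matrices over $C[s_1,s_2]$ by
$$
\rho(a_i)=\begin{pmatrix}\xi_is_1&\pi_i&0\\0&0&\pi_i\\0&0&-\xi_is_2\end{pmatrix}.
$$

\begin{lem}\label{lem:matrix}
For every $g\in F$ there are $\xi(g)\in C$, $\lambda_g\in C[s]$ and $\mu_g\in C[s_1,s_2]$ such that
$$
\rho(g)=\begin{pmatrix}\xi(g)s_1&\lambda_g(s_1)&\mu_g\\0&0&\lambda_g(s_2)\\0&0&-\xi(g)s_2\end{pmatrix}.
$$
Moreover, for $g\in F$, $z,y\in F'$ and $w\in F''$:
\begin{enumerate}
\item $\xi(g)=0$ if and only if $g\in F'$, and $\lambda_z=0$ if and only if $z\in F''$;
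\item $\lambda_{[g,z]}(s)=\xi(g)\,s\,\lambda_z(s)$;
\item $\mu_{[z,y]}=\lambda_z(s_1)\lambda_y(s_2)-\lambda_y(s_1)\lambda_z(s_2)$;
\item $\mu_{[g,w]}=\xi(g)(s_1+s_2)\mu_w$;
\item if $w\in Z_e$, then $\mu_w$ is divisible by $(s_1-s_2)(s_1+s_2)^e$.
\end{enumerate}
\end{lem}

\proof If $\rho(g)$ and $\rho(h)$ have the stated shape, then so does their commutator, with $\xi([g,h])=0$ and
\begin{align*}
\lambda_{[g,h]}(s)&=s\big(\xi(g)\lambda_h(s)-\xi(h)\lambda_g(s)\big),\\
\mu_{[g,h]}&=(s_1+s_2)\big(\xi(g)\mu_h-\xi(h)\mu_g\big)+\lambda_g(s_1)\lambda_h(s_2)-\lambda_h(s_1)\lambda_g(s_2).
\end{align*}
The element $\xi(g)$ is the linear part of $g$ with $\xi_i$ written for $a_i$. This gives the first half of 1.

Next apply (B) with $N=F'$, so that $U$ is the polynomial ring in the $\bar a_i$. If $z\in F'$ corresponds to $\sum f_i\tau_i$, then $\lambda_z(s)=\sum f_i(s\xi_1,s\xi_2,\dots)\pi_i$. This vanishes only when all $f_i$ vanish, that is, when $z\in F''$.

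Statements 2--4 follow from the displayed formulas. The space $F''$ is spanned by brackets of elements of $F'$, so by 3 the polynomial $s_1-s_2$ divides $\mu_w$ for all $w\in F''$. Now 5 follows from 4. \qed

\begin{defn}
A pair $(u,z_0)$ of elements of a Lie algebra $B$ is \emph{regular} if $u\notin B'$ and $z_0\in B'\smallsetminus B''$.
\end{defn}

\begin{lem}\label{lem:sound}
Let $S$ have order $e$, let $I\subseteq Z_e$ be an ideal of $F$, and let $(u,z_0)$ be a regular pair in $B=F/I$. If $\Sigma_S(u,z_0)$ is solvable in $B'$, then $S$ has a solution in $C(t)$.
\end{lem}

\proof Lift all elements to $F$. Since $I\subseteq F''$, the lifted pair is regular and the unknowns lie in $F'$. The equations now hold modulo $Z_e$.

Let $H\in S$. We have $\widehat H\in F''$, so $u^e\cdot w_H\in F''$. Since $\xi(u)\ne0$, statements 1 and 2 of Lemma \ref{lem:matrix} give $w_H\in F''$. Therefore $\widehat H\in Z_e$. In the same way $\widehat{t_1H}\in Z_e$.

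Change variables by $t=\xi(u)s$ and $t_j=\xi(u)s_j$. Define $f_\nu\in C[t]$ by $f_\nu(t)=\lambda_{z_\nu}(s)$; then $f_0\ne0$. Let $P(t_1,t_2)$ be the value of $H$ on these polynomials. By statements 2 and 3,
$$
\mu_{\widehat H}=P(t_1,t_2)-P(t_2,t_1),\qquad \mu_{\widehat{t_1H}}=t_1P(t_1,t_2)-t_2P(t_2,t_1).
$$
By statement 5 both are divisible by $(t_1-t_2)\omega^e$. Hence so is
$$
\mu_{\widehat{t_1H}}-t_2\,\mu_{\widehat H}=(t_1-t_2)P(t_1,t_2).
$$
It follows that $\omega^e$ divides $P$; this step is valid in characteristic $2$ as well. Since $f_0(t_1)f_0(t_2)$ is a unit of $\mathcal O$, the functions $f_\nu/f_0$ form a solution of $S$. \qed

It remains to express regularity without constants. In free solvable algebras this can be done directly. Put $\delta_0(y_1)=y_1$ and
$$
\delta_{i+1}(y_1,\dots,y_{2^{i+1}})=[\delta_i(y_1,\dots,y_{2^i}),\ \delta_i(y_{2^i+1},\dots,y_{2^{i+1}})].
$$

\begin{lem}\label{lem:derived}
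Let $B=F/F^{(d)}$. There are $y_1,\dots,y_{2^{d-1}}\in B$ such that the elements $c_i=\delta_i(y_1,\dots,y_{2^i})$ satisfy $c_{d-1}\ne0$. For every such choice, every $1\le i\le d-1$ and every $x\in B$,
$$
x\in B^{(i)}\quad\Longleftrightarrow\quad[\dots[[x,c_i],c_{i+1}],\dots,c_{d-1}]=0.
$$
\end{lem}

\proof The non-zero space $B^{(d-1)}$ is spanned by the values of $\delta_{d-1}$, so a choice exists. For any such choice $c_i\in B^{(i)}\smallsetminus B^{(i+1)}$, since otherwise $c_{d-1}\in B^{(d)}=0$.

By (B), the module $B^{(i)}/B^{(i+1)}$ embeds into a free module over the enveloping algebra of $B/B^{(i)}$, which is a domain. Hence $x\in B^{(i)}$ if and only if $[x,c_i]\in B^{(i+1)}$. The claim follows by descending induction on $i$. \qed

\section{Theorems on Universal Theories of Lie Algebras}\label{sec:4}

\subsection{Formulation of Main Results}

Recall that $F$ is a free Lie algebra of rank at least $2$ over $k$.

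\begin{thm}\label{thm:free}
For every field $k$, the set of quasi-identities of $F$ is not recursive. In particular, the universal theory of $F$ is undecidable.
\end{thm}

Thus Makanin's theorem \cite{Mak} has no counterpart for Lie algebras, even over a finite field.

\begin{thm}\label{thm:solv}
Let $B=F/I$ be solvable. Suppose that either
\begin{itemize}
\item $k$ is finite and $I\subseteq[F'',F]$, or
\item $k$ has characteristic zero and $I\subseteq[[F'',F],F]$.
\end{itemize}
Then the set of quasi-identities of $B$ is not recursive.
\end{thm}

Taking for $I$ a verbal ideal, we obtain the following statement.

\begin{cor}
Let $\mathfrak V$ be a solvable variety of Lie algebras over a finite field that contains all centre-by-metabelian algebras. Then every free algebra of rank at least $2$ in $\mathfrak V$ has undecidable universal theory.
\end{cor}

One cannot replace ``centre-by-metabelian'' by ``metabelian'' here, in view of \cite{DKR}.

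\begin{thm}\label{thm:freesolv}
For every field $k$ and every $d\ge3$, the free solvable algebra $F/F^{(d)}$ has undecidable universal theory.
\end{thm}

The \emph{free polynilpotent algebra of type} $(c_1,\dots,c_l)$, where all $c_i\ge1$, is the algebra $F/\gamma_{c_l+1}(\cdots\gamma_{c_1+1}(F)\cdots)$.

\begin{thm}\label{thm:poly}
Let $k$ be finite and let $F$ have finite rank. The free polynilpotent algebra of type $(c_1,\dots,c_l)$ has decidable universal theory if and only if $l=1$, or $l=2$ and $c_2=1$. In these cases the universal theory remains decidable when scalars and constants are added to the language.
\end{thm}

The type $(1,1)$ is the case settled in \cite{DKR}.

\subsection{Proofs of the Theorems}

Let $e$, $S_n$ and $\Omega$ be as in Lemma \ref{lem:undec}, and write $\Sigma_n$ for $\Sigma_{S_n}$. In each of the first three proofs we construct, effectively in $n$, an existential sentence $\varphi_n$ that is true exactly when $n\in\Omega$. If $\varphi_n$ consists of equations and a single inequation, then $\neg\varphi_n$ is a quasi-identity.

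\proofof{Theorem \ref{thm:free}}

For variables $x,y,\zeta$ define the terms
$$
q_i=x^{i}\cdot[x,y],\quad u=[q_3,q_0],\quad v=[q_2,q_1],\quad z_0=u^2\cdot(v+[u,\zeta]),
$$
and put
$$
J=\sum_{g,h\in\{u,v\}}[g,[h,F]].
$$
Membership in $J$ is expressed by one equation with four new unknowns. Let $\varphi_n$ state that there exist $x,y,\zeta$ such that $[x,y]\ne0$ and $\Sigma_n(u,z_0)$ is solvable in $J$.

Suppose that $n\in\Omega$. Take $x=a_1$ and $y=a_2$. The system $S_n$ has a solution with a common denominator of the form $g=1+tg_1$. Put $\zeta=g_1(u)\cdot v$ and $b=u^2\cdot v$, so that $z_0=g(u)\cdot b$. By Lemma \ref{lem:complete}, the system $\Sigma_n(u,z_0)$ is solvable in $\gamma_3(\langle u,v\rangle)$. This subspace is spanned by right-normed monomials of length at least $3$ in $u,v$, so it lies in $J$. Hence $\varphi_n$ is true.

Conversely, suppose that $\varphi_n$ is true. For $0\ne g\in F$, let $\bar g$ denote its non-zero homogeneous component of lowest degree. The degree of $\bar q_0$ exceeds that of $\bar x$, so these two elements generate a subalgebra freely, by (A). By Lazard elimination the elements $\bar x^i\cdot\bar q_0$, $i\geq 0$, also generate a subalgebra freely. Consequently
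$$
\bar u=[\bar x^3\cdot\bar q_0,\ \bar q_0],\qquad \bar v=[\bar x^2\cdot\bar q_0,\ \bar x\cdot\bar q_0].
$$
These elements are linearly independent and have the same degree, say $m$.

Let $N=\gamma_m(F)$. By (A) it is a free Lie algebra, and
$$
N'\subseteq\gamma_{2m}(F),\qquad N''\subseteq\gamma_{4m}(F).
$$
Since $N$ is an ideal that contains $u$ and $v$, we have $J\subseteq N'$ and $z_0\in N'$. Also $u\notin N'$, because $\bar u$ has degree $m$.

The element $[u,\zeta]$ lies in $\gamma_{m+1}(F)$. Hence $\bar z_0=[\bar u,[\bar u,\bar v]]$, which is non-zero by (A) and has degree $3m$. So $z_0\notin N''$, and the pair $(u,z_0)$ is regular in $N$.

Apply Lemma \ref{lem:sound} to the free algebra $N$ and the zero ideal. Together with Lemma \ref{lem:undec}, it gives $n\in\Omega$. \qed

\proofof{Theorem \ref{thm:solv}}

Let $d\ge2$ be the derived length of $B$. Fix a value $W(a_1,\dots,a_r)$ of $\delta_{d-1}$ on Lie monomials whose image in $B$ is non-zero. Let $\varphi_n$ state that there exist $u_1,\dots,u_r$ such that $W(u_1,\dots,u_r)\ne0$ and, for every ordered pair $i\ne j$, the system
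$$
\Sigma_n(u_i,[u_i,u_j])
$$
is solvable in $[u_i,B]+[u_j,B]$.

Suppose that $n\in\Omega$. Then $S_n$ has a solution in $k[t]$. Let $u_i$ be the image of $a_i$. Lemma \ref{lem:complete}, with $g=1$ and $b=[u_i,u_j]$, gives a solution in $\langle u_i,u_j\rangle'\subseteq[u_i,B]+[u_j,B]$. Hence $\varphi_n$ is true.

Conversely, suppose that $\varphi_n$ is true, and let $E=\langle u_1,\dots,u_r\rangle$. If $E'\subseteq B''$, then $E^{(d-1)}\subseteq B^{(d)}=0$, contrary to $W(u_1,\dots,u_r)\ne0$. Hence $[u_i,u_j]\notin B''$ for some $i\ne j$. The elements $u_i$ and $u_j$ cannot both lie in $B'$, so after exchanging them we may assume that $u_i\notin B'$. The pair $(u_i,[u_i,u_j])$ is then regular. Since $I\subseteq Z_e$, Lemmas \ref{lem:sound} and \ref{lem:undec} give $n\in\Omega$. \qed

\proofof{Theorem \ref{thm:freesolv}}

Put $B=F/F^{(d)}$. Let $\varphi_n$ state that there is a regular pair $(u,z_0)$ for which $\Sigma_n(u,z_0)$ is solvable in $B'$. By Lemma \ref{lem:derived} this can be written as an existential sentence: one quantifies over the $y_j$, requires $c_{d-1}\ne0$, and uses the equations that define $B'$ and $B''$.

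If $n\in\Omega$, apply Lemma \ref{lem:complete} with $u=a_1$, $b=[a_1,a_2]$ and $g(0)=1$. The element $z_0=g(u)\cdot b$ has a non-zero component of degree $2$, so it is not in $B''$. Hence $\varphi_n$ is true. The converse follows from (\ref{eq:incl}) and Lemmas \ref{lem:sound} and \ref{lem:undec}. \qed

\proofof{Theorem \ref{thm:poly}}

If $l\ge3$, or if $l=2$ and $c_2\ge2$, then the defining ideal lies in $\gamma_3(F')\subseteq Z_1$, and Theorem \ref{thm:solv} applies. If $l=1$, the algebra is finite.

It remains to consider $B=F/[N,N]$ with $N=\gamma_{c+1}(F)$. We use the method of \cite[Sections 2.2 and 4.2]{DKR}, which splits a system into a finite part and a module part.

The algebra $\bar F=F/N$ is finite. Let $h_1,\dots,h_m$ be a basis of it, and let $q\ge c$ be a power of the characteristic. Since $\mathrm{ad}(h_j^q)=(\mathrm{ad}\,h_j)^q$ vanishes on $\bar F$, each $h_j^q$ is central in the enveloping algebra $U$. By the Poincar\'e--Birkhoff--Witt theorem, $U$ is a free module of finite rank over the polynomial ring $R=k[h_1^q,\dots,h_m^q]$, with computable multiplication.

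Represent the elements of $B$ by pairs in $T\rtimes\bar F$, as in (B). Consider a finite conjunction of equations and inequations with constants. There are finitely many choices for the $\bar F$-components of the unknowns, and we examine each in turn. For a fixed choice, the $T$-component of every term is an affine function over $R$ of the $T$-components of the unknowns. The condition of membership in $B$ is affine as well. We are thus left with problems of the form
$$
Af=b,\qquad A_1f\ne b_1,\ \dots,\ A_sf\ne b_s,
$$
where $f$ is an unknown vector over $R$ and $A,A_j$ are matrices over $R$.

Linear systems over $R$ can be solved effectively \cite{Sei}. We either find that $Af=b$ has no solution, or write its general solution as $f_0+\sum r_if_i$ with parameters $r_i\in R$. In the latter case, substitute it into the inequations. If some vector $A_jf-b_j$ becomes identically zero, the problem has no solution. Otherwise each of these vectors has a coordinate that is a non-zero polynomial in the $r_i$. Since $R$ is an infinite domain, these polynomials can be made non-zero simultaneously, and the problem has a solution.

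Hence the existential theory of $B$ is decidable, and so is its universal theory. \qed

\section{Free Solvable Pro-$p$ Groups}\label{sec:5}

Let $\Phi$ be the free pro-$p$ group with basis $a_1,\dots,a_r$, where $r\ge2$. Derived subgroups of pro-$p$ groups are understood to be closed, and $[g,h]=ghg^{-1}h^{-1}$.

\begin{thm}\label{thm:prop}
The universal theory of $G=\Phi/\Phi^{(d)}$ in the language of groups is decidable if and only if $d\le2$.
\end{thm}

We use the pro-$p$ Magnus embedding \cite{Rem}. Let $N$ be a closed normal subgroup of $\Phi$, let $\bar\Phi=\Phi/N$, and let $T$ be the free left $\Z_p[[\bar\Phi]]$-module with basis $\tau_1,\dots,\tau_r$. Then the map $a_i\mapsto(\tau_i,\bar a_i)$ embeds $\Phi/N'$ into $T\rtimes\bar\Phi$. For $N=\Phi'$ the ring of coefficients is $\Z_p[[X_1,\dots,X_r]]$, with $\bar a_i=1+X_i$.

\subsection{The Case of $d\le2$}

For $d=1$ the group is torsion-free abelian, so it has the same universal theory as $\Z$, which is decidable.

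Let $d=2$. By the Magnus embedding, a finitely generated abstract subgroup of $G$ lies in a group $M\rtimes A$. Here $A\subseteq\Phi/\Phi'$ is free abelian of finite rank and $M$ is a finitely generated $\Z[A]$-submodule of $T$.

Distinct elements $\prod(1+X_i)^{\alpha_i}$ are linearly independent, since they are eigenvectors of the operators $(1+X_i)\partial/\partial X_i$ with distinct systems of eigenvalues. Hence $\Z[A]$ embeds into the domain $\Z_p[[X_1,\dots,X_r]]$. It follows that $M$ is torsion-free, so it embeds into a free $\Z[A]$-module of finite rank. Our subgroup therefore embeds into some wreath product $\Z^m\wr\Z^n$.

On the other hand, $a_1$ and $a_2$ generate an abstract free metabelian subgroup of $G$. By \cite{Ch1,Ch2}, the non-abelian free metabelian groups and the groups $\Z^m\wr\Z^n$ with $m,n\ge1$ have one and the same universal theory, and it is decidable. This theory is thus the universal theory of $G$.

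\subsection{The Case of $d\ge3$}

\begin{lem}\label{lem:pderived}
Lemma \ref{lem:derived} holds for $G$, with group commutators in place of brackets.
\end{lem}

\proof By the Magnus embedding and induction, each group $\bar\Phi=\Phi/\Phi^{(i)}$ is torsion-free. To repeat the proof of Lemma \ref{lem:derived}, it is enough to show that left multiplication by $g-1$ is injective on $\Z_p[[\bar\Phi]]$ for $1\ne g\in\bar\Phi$.

Let $g\mu=\mu$, and regard $\mu$ as a $\Z_p$-valued measure. Take open normal subgroups $V\subseteq U$. The group $\langle g\rangle\cap U$ permutes the cosets of $V$ inside a coset $xU$ and preserves their measures. All its orbits have size $|(\langle g\rangle\cap U)V/V|$, so this power of $p$ divides $\mu(xU)$. It grows without bound as $V$ shrinks. Hence $\mu(xU)=0$, and $\mu=0$. \qed

We may therefore use membership and non-membership in $G'$, $G''$ and $G'''$ in existential sentences.

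In the rest of this section we put
$$
\omega=t_1t_2-1,\qquad f^*(t)=f(t^{-1}),\qquad D=t\,d/dt.
$$
With these conventions (\ref{eq:taylor}) holds for $f\in\Z[t^{\pm1}]$, as one checks on monomials. The construction in the proof of Lemma \ref{lem:forms} uses only (\ref{eq:taylor}), so it applies unchanged.

Given a polynomial $P$ over $\Z$, consider the system
\begin{equation}\label{eq:EP}
P(m_1-m_2,\,m_3-m_4,\dots)=0,\qquad Dm_j=0,\qquad (t-1)D\psi_j=m_jt\psi_j.
\end{equation}
Let $S$ be the resulting congruence system of order $2$. For a form $H$, let $\widehat H$ now be the group word obtained by replacing each term $n\,t_1^it_2^jf_\nu(t_1)f_\mu(t_2)$ with $[u^iz_\nu u^{-i},u^jz_\mu u^{-j}]^n$ and multiplying in a fixed order.

Let $\varphi_P$ state that there exist $u,v\in G$ and $z_\nu\in G'$ such that:
\begin{itemize}
\item $u\notin G'$ and $z_0\notin G''$, and $z_\nu\notin G''$ whenever $f_\nu$ is one of the unknowns $\psi_j$;
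\item for every $H\in S\cup t_1S$ there are $w_{g,h}\in G''$ with
\begin{equation}\label{eq:grp}
\widehat H\equiv\prod_{g,h\in\{u,v\}}[g,[h,w_{g,h}]]\pmod{G'''}.
\end{equation}
\end{itemize}

\begin{lem}\label{lem:pcomplete}
If $P$ has an integer zero, then $\varphi_P$ is true in $G$.
\end{lem}

\proof The system (\ref{eq:EP}) has a solution with integers $m_j\ge0$ and $\psi_j=(t-1)^{m_j}$. Hence there are $f_0=1,f_1,\dots\in\Z[t^{\pm1}]$ on which every form of $S\cup t_1S$ is divisible by $\omega^2$.

Put $u=a_1$, $v=a_2$ and $b_i=u^i[u,v]u^{-i}$. Let $\Gamma$ be the abstract subgroup generated by $u,v$, and let $E\subseteq\Gamma'$ be generated by the $b_i$, $i\in\Z$. If $f_\nu=\sum n_it^i$, put $z_\nu=\prod b_i^{n_i}$. The module $\Phi'/\Phi''$ is torsion-free over $\Z_p[[X_1,\dots,X_r]]$, so $z_\nu\notin G''$ whenever $f_\nu\ne0$.

The rule $t_1^it_2^j\mapsto[b_i,b_j]$ defines an additive map from $\Z[t_1^{\pm1},t_2^{\pm1}]$ to $E'/[E,E']$. Commutators are bilinear modulo $[E,E']$, so this map takes the value of $H$ to the class of $\widehat H$. It also takes multiplication by $t_1t_2$ to conjugation by $u$. Hence $\widehat H\in[u,[u,w]]\,[E,E']$ for some $w\in E'$.

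Let $\Delta$ be the augmentation ideal of $\Z\Gamma$, and let $V=\Gamma''/\Gamma'''$. Since $\Gamma'-1\subseteq\Delta^2$, the image of $\widehat H$ in $V$ lies in
$$
\Delta^2V=\sum_{g,h\in\{u,v\}}(g-1)(h-1)V.
$$
This gives (\ref{eq:grp}). \qed

\begin{lem}\label{lem:psound}
If $\varphi_P$ is true in $G$, then $P$ has an integer zero.
\end{lem}

\proof Lift all elements to $\Phi$. As $d\ge3$, the conditions in $\varphi_P$ continue to hold there. Let $R=\Z_p[[s_1,s_2]]$. For integers $\xi_i,\pi_i$ define a continuous homomorphism by
$$
\rho(a_i)=\begin{pmatrix}(1+s_1)^{\xi_i}&\pi_i&0\\0&1&\pi_i(1+s_2)^{-\xi_i}\\0&0&(1+s_2)^{-\xi_i}\end{pmatrix}.
$$
Let $\xi\colon\Phi\to\Z_p$ be the homomorphism with $\xi(a_i)=\xi_i$. The lower right $2\times2$ block of $\rho(g)$ is obtained from the upper left one by writing $s_2$ for $s_1$ and multiplying by the scalar $(1+s_2)^{-\xi(g)}$. Hence, for $z\in\Phi'$, the matrix $\rho(z)$ is unitriangular, with superdiagonal $\lambda_z(s_1),\lambda_z(s_2)$ for some $\lambda_z\in\Z_p[[s]]$. Denote its corner entry by $\mu_z$.

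Put $\varepsilon=(1+s_1)(1+s_2)-1$. For $z,y\in\Phi'$ and $w\in\Phi''$, matrix multiplication gives
\begin{gather*}
\lambda_{gzg^{-1}}=(1+s)^{\xi(g)}\lambda_z,\qquad
\mu_{[z,y]}=\lambda_z(s_1)\lambda_y(s_2)-\lambda_y(s_1)\lambda_z(s_2),\\
\mu_{[g,w]}=\big((1+\varepsilon)^{\xi(g)}-1\big)\mu_w.
\end{gather*}
Furthermore, $\mu$ is additive on $\Phi''$ and vanishes on $\Phi'''$.

Let $\sum p_i\tau_i\ne0$ be the image of $z_0$ under the Magnus embedding of $\Phi/\Phi''$. Then $\lambda_{z_0}$ is obtained from $\sum\pi_ip_i$ by substituting $(1+s)^{\xi_j}-1$ for $X_j$. Choose the $\pi_i$ so that $\sum\pi_ip_i\ne0$. Then choose the $\xi_i$ so that the lowest homogeneous part of this series does not vanish at $(\xi_1,\dots,\xi_r)$ and so that $N=\xi(u)\ne0$. This is possible because $u\notin\Phi'$. With this choice $\lambda_{z_0}\ne0$.

Put $t=(1+s)^N$ and $t_j=(1+s_j)^N$. For $H\in S$, let $Q(s_1,s_2)\in R$ be the value of $H$ when $\lambda_{z_\nu}(s_j)$ is substituted for $f_\nu(t_j)$. By (\ref{eq:grp}), both
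$$
Q(s_1,s_2)-Q(s_2,s_1)\quad\hbox{and}\quad t_1Q(s_1,s_2)-t_2Q(s_2,s_1)
$$
lie in $\varepsilon^2R$. Hence $(t_1-t_2)Q\in\varepsilon^2R$. Now $R=\Z_p[[s_1,\varepsilon]]$, so $\varepsilon$ is a prime element. It does not divide $t_1-t_2$, since $t\ne t^{-1}$. Therefore $Q\in\varepsilon^2R$.

Let $K$ be the field of fractions of $\Z_p[[s]]$. Define $*$ on $K$ by $(1+s)^*=(1+s)^{-1}$, and put $D=N^{-1}(1+s)\,d/ds$. We have
$$
1+s_2=\frac{1+\varepsilon}{1+s_1},\qquad\omega\equiv N\varepsilon\pmod{\varepsilon^2}.
$$
So, in the localisation of $R$ at $(\varepsilon)$, the element $\omega$ is a unit multiple of $\varepsilon$, and for all $f\in K$
$$
f(s_2)\equiv f^*(s_1)-\omega\,(Df^*)(s_1)\pmod{\omega^2}.
$$
This is (\ref{eq:taylor}). As in Lemma \ref{lem:forms}, the quotients $\lambda_{z_\nu}/\lambda_{z_0}$ therefore give a solution of (\ref{eq:EP}) in $K$.

We also need $\psi_j\ne0$. The corresponding elements $z_\nu$ lie outside $\Phi''$, and there are finitely many of them. We may thus impose on $\pi_i$ and $\xi_i$, for each of them, the same conditions as for $z_0$. Each condition asks that a non-zero polynomial over $\Z_p$ should not vanish, so all of them can be met at once by integers.

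With this choice, $Dm_j=0$ shows that $m_j$ is a constant. Evaluating $m_j=(t-1)D\psi_j/(t\psi_j)$ at $s=0$ gives $m_j=\mathrm{ord}_s\,\psi_j\in\Z$. Hence $P$ has an integer zero. \qed

By Lemmas \ref{lem:pcomplete} and \ref{lem:psound} and Matiyasevich's theorem, the existential theory of $G$ is undecidable for $d\ge3$. This completes the proof of Theorem \ref{thm:prop}.

\begin{rem}
The abstract subgroup of $G$ generated by $a_1,\dots,a_r$ is the free solvable group of length $d$, by Gruenberg's theorem {\rm\cite{Gru}}. All the elements used in Lemmas \ref{lem:pderived} and \ref{lem:pcomplete} can be chosen in this subgroup, and an existential sentence true in it is true in $G$. So $\varphi_P$ holds in the free solvable group of length $d\ge3$ exactly when $P$ has an integer zero. For $d=3$ this recovers the known undecidability result without using {\rm\cite{OAI}}.
\end{rem}

\end{document}
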